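\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathbf{tr}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\rad}{\mathbf{rad}}
\newcommand{\Ker}{\mathbf{Ker}\,}
\newcommand{\Img}{\mathbf{Im}\,}
\newcommand{\Cok}{\mathbf{Cok}\,}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Quad}{\mathbf{UQuad}}
\newcommand{\bas}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Fac}{\mathcal{F}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cG}{\check{G}}

\newtheorem{theoremMain}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
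\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{algorithm}{Algorithm}

\title{A Strong Gram Classification of Non-negative Unit Forms\\ of All Dynkin Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two unit forms are strongly Gram congruent when their upper triangular Gram matrices are congruent over $\Z$. Simson asked whether a connected non-negative unit form is determined, up to this relation, by its Dynkin type and its Coxeter polynomial. The answer is known to be affirmative for positive forms and, by a theorem of Jim\'enez Gonz\'alez, for Dynkin type $\A_r$.

We classify these forms for every Dynkin type and every corank, by an explicit set of conjugacy classes of Weyl group elements. Simson's question has a negative answer in general, and we determine all types and coranks for which the answer is affirmative. We also show that strongly Gram congruent forms of this kind are always related by mutations and sign changes. The classification rests on a rigidity theorem for arbitrary unimodular bilinear forms.
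\end{abstract}

\noindent\textbf{Keywords:} integral quadratic form, Gram congruence, Dynkin type, Coxeter polynomial, Weyl group, linking form, Hurwitz action. 2020 MSC: 15A63, 15A21, 15B36, 17B22, 20F55.

\section*{Introduction}

A \textbf{unit form} is a function $q:\Z^n\to\Z$ of the shape $q(x)=\sum_ix_i^2+\sum_{i<j}q_{ij}x_ix_j$ with $q_{ij}\in\Z$. It is \textbf{non-negative} if it takes no negative value, and \textbf{connected} if the graph with edges $\{i,j\}$ for $q_{ij}\neq0$ is connected. Such forms arise as Euler forms in representation theory and as forms of signed graphs. Their classification has been approached from several sides:
\begin{itemize}
\item Up to integral equivalence, by Barot and de la Pe\~na~\cite{BP} and Simson~\cite{S16}.
\item Up to the finer, strong Gram congruence, by Simson for positive forms~\cite{S13,S18,S21}, and by Jim\'enez Gonz\'alez for Dynkin type $\A_r$ and any corank~\cite{JG1,JG2,JG3}.
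\item Indirectly, through factorizations of Weyl group elements into reflections: Carter~\cite{Ca}, Voigt~\cite{Vo}, Baumeister, Gobet, Roberts and Wegener~\cite{BGRW}, Balnojan and Hertling~\cite{BH}, Douvropoulos and Lewis~\cite{DL}, and Wegener~\cite{We}.
\end{itemize}

Our notation is close to that of~\cite{JG3}. Matrices, images, kernels and cokernels are taken over $\Z$ unless otherwise stated. A \textbf{kernel matrix} of $A$ has as columns a basis of $\Ker A$. For a unit form $q$, let $\cG_q$ be the upper triangular matrix with $q(x)=x^\tr\cG_qx$, and put $G_q=\cG_q+\cG_q^\tr$. The \textbf{radical} of $q$ is $\rad(q)=\Ker G_q$, and its rank is the \textbf{corank} of $q$. The \textbf{Coxeter polynomial} $\varphi_q$ is the characteristic polynomial of $\Phi_q=-\cG_q^\tr\cG_q^{-1}$. We write $q\sim q'$ (\textbf{weak Gram congruence}) if $G_{q'}=B^\tr G_qB$ for some $\Z$-invertible $B$, and $q\approx q'$ (\textbf{strong Gram congruence}) if $\cG_{q'}=B^\tr\cG_qB$ for some such $B$.

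If $q$ is connected and non-negative, then $\Z^n/\rad(q)$, with the form induced by $G_q$, is isometric to the root lattice $L$ of a unique Dynkin diagram $\Delta\in\{\A_r,\D_r,\E_6,\E_7,\E_8\}$, the \textbf{Dynkin type} of $q$ (see~\cite{BP} and~\cite[Theorem~3.15]{BJP}). The set $\Quad^c_\Delta$ of these forms with type $\Delta$ and corank $c$ is one weak congruence class. The following problems are due to Simson~\cite{S13}; the numbering is that of~\cite{JG3}.

\medskip
\noindent\textbf{Problem 1.} For $q,q'\in\Quad^c_\Delta$, does $\varphi_q=\varphi_{q'}$ imply $q\approx q'$?

\smallskip
\noindent\textbf{Problem 2.} (i) Describe the strong congruence classes in $\Quad^c_\Delta$. (ii) Construct a congruence matrix for any two forms in the same class.

\medskip
The main theorem of~\cite{JG3} solves both problems for $\Delta=\A_r$. We solve them for all $\Delta$ and $c$.

Let $W$ be the Weyl group of $L$, let $\Aut(L)$ be the isometry group, and let $L^\#$ be the dual lattice. For $q\in\Quad^c_\Delta$, the matrix $-\cG_q^{-1}\cG_q^\tr$, which is similar to $\Phi_q$, induces on $\Z^n/\rad(q)\cong L$ an element $w_q\in W$, well defined up to conjugation in $\Aut(L)$. For $w\in W$ let $p_w$ be the characteristic polynomial, and put
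\[
M(w)=L/(1-w)L^\#,\qquad \mu(w)=\text{the least number of generators of }M(w).
\]

\begin{theoremMain}\label{T1}
For every Dynkin diagram $\Delta$ and every $c\geq0$, the assignment $q\mapsto w_q$ induces a bijection from $\Quad^c_\Delta/\!\approx$ onto the set of $\Aut(L)$-conjugacy classes in
\[
W^c:=\{w\in W\mid \mu(w)\leq c\ \text{ and }\ \mu(w)\equiv c \bmod 2\}.
\]
Moreover, $\varphi_q(\lambda)=(\lambda-1)^cp_{w_q}(\lambda)$, and the Gram matrix of the restriction of $\cG_q$ to $\rad(q)$ has cokernel isomorphic to $M(w_q)$.
\end{theoremMain}

In type $\A_r$, a permutation with $\ell$ cycles has $M(w)\cong\Z^{\ell-1}$, and one recovers the classification by partitions in~\cite{JG3}. In type $\D_r$ one obtains pairs of partitions (Corollary~\ref{CD}).

\begin{theoremMain}\label{T2}
Problem~1 has an affirmative answer for $(\Delta,c)$ if and only if one of the following holds:
\begin{itemize}
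\item[i)] $\Delta$ is $\A_r$, $\D_4$ or $\E_6$;
\item[ii)] $c=0$;
\item[iii)] $c=1$, and $\Delta$ is none of $\D_8,\D_{12},\D_{16},\ldots$
\end{itemize}
\end{theoremMain}

Thus the smallest counterexamples have seven variables; one is given in Example~\ref{Ex1}.

A \textbf{sign change} of a unit form $q$ replaces one variable by its negative. The $i$-th \textbf{mutation} of $q$, for $1\leq i<n$, is the unit form $qT$, where $T\bas_i=\bas_{i+1}$, $T\bas_{i+1}=\bas_i-q_{i,i+1}\bas_{i+1}$, and $T$ fixes the other canonical basis vectors.

\begin{theoremMain}\label{T3}
Two connected non-negative unit forms are strongly Gram congruent if and only if they are related by a sequence of mutations, inverse mutations and sign changes.
\end{theoremMain}

Behind Theorem~\ref{T3} is a proof, for all simply laced Weyl groups, of Lewis's conjecture on Hurwitz orbits~\cite[Conjecture~1.1]{DL}; see Corollary~\ref{CL}. Earlier results on that conjecture cover type $\A$~\cite{Kl}, parabolic quasi-Coxeter elements~\cite{DL}, and recently types $\mathbb{B}$ and $\D$~\cite{We}. Factorizations of length $r+2$ of elements without fixed vectors were considered in~\cite{BWY}. We know of no earlier proof for arbitrary elements in types $\E_6,\E_7,\E_8$.

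The injectivity in Theorem~\ref{T1} needs neither non-negativity nor triangularity. For any $\Z$-invertible $n\times n$ matrix $G$, give $L_G=\Z^n/\Ker(G+G^\tr)$ the form induced by $G+G^\tr$, and let $\Lambda_G$ be the isometry of $L_G$ induced by $-G^{-1}G^\tr$.

\begin{theoremMain}\label{T4}
Two $\Z$-invertible matrices $G$ and $G'$ of the same size are congruent over $\Z$ if and only if there is an isometry $U$ of $L_{G'}$ onto $L_G$ with $\Lambda_GU=U\Lambda_{G'}$. Every such $U$ is induced by a $\Z$-invertible matrix $B$ with $G'=B^\tr GB$.
\end{theoremMain}

This is classical when $G+G^\tr$ is non-singular; the difficulty lies in the radical. As in~\cite{JG3}, we reach a congruence by successive corrections along the radical. The corrections in~\cite{JG3} require the restriction of $G$ to the radical to be \emph{pure}, that is, to have torsion-free cokernel. This can fail outside type $\A$ (Example~\ref{Ex2}). We proceed as follows.
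\begin{itemize}
\item[] \textit{Step 1.} Show that $(L_G,\Lambda_G)$ determines this cokernel together with a linking form on its torsion, and lift isometries of cokernels to congruences (Section~\ref{S2}).
\item[] \textit{Step 2.} Show that a suitable reflection lowers $\mu(w)$ by one. This identifies the elements $w_q$, and allows an induction on the corank for mutations (Section~\ref{S3}).
\item[] \textit{Step 3.} Compare conjugacy classes with characteristic polynomials in $W^c$ (Section~\ref{S4}).
\end{itemize}
Section~\ref{S1} contains the preliminaries. The proofs of the four theorems, some consequences and an algorithm for Problem~2(ii) are in Section~\ref{S4}.

\section{A realization by roots}\label{S1}

In this section we express $\Lambda_G$ by matrices and describe unit forms by sequences of roots.

\subsection{Basic notions}

Let $G$ be a $\Z$-invertible $n\times n$ matrix. A \textbf{reduction} of $G$ is a pair $(C,I)$, where $C$ is a non-singular symmetric $r\times r$ matrix, $I:\Z^n\to\Z^r$ is surjective, and $G+G^\tr=I^\tr CI$. Then $\Ker I=\Ker(G+G^\tr)$, so choosing a reduction amounts to choosing a basis of $L_G$. Put $c=n-r$ and
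\begin{equation}\label{EqD}
J=G^{-1}I^\tr,\qquad D=IJ,\qquad \Lambda=\Id-DC.
\end{equation}
The matrix $\Lambda$ is modelled on the Coxeter-Laplacian of a quiver~\cite{JG2,JG3}.

\begin{lemma}\label{Lbasic}
\begin{itemize}
\item[a)] The matrix of $\Lambda_G$ is $\Lambda$, and $\Lambda^\tr C\Lambda=C$. The characteristic polynomial of $-G^\tr G^{-1}$ is $(\lambda-1)^c$ times that of $\Lambda$.
\item[b)] Let $G'=B^\tr GB$ with $B$ $\Z$-invertible, and let $(C',I')$ be a reduction of $G'$. Then $IB=UI'$ for a $\Z$-invertible $U$, which satisfies $U^\tr CU=C'$ and $\Lambda U=U\Lambda'$.
\end{itemize}
\end{lemma}
\begin{proof}
The matrix $\Psi=-G^{-1}G^\tr=\Id-JCI$ is similar to $-G^\tr G^{-1}$ and fixes $\Ker I$ pointwise. It satisfies $I\Psi=\Lambda I$ and $\Psi^\tr G\Psi=G$. This gives (a). In (b), $B$ maps $\Ker I'$ onto $\Ker I$, so it induces $U$, and $U^\tr CU=C'$. Finally $UD'U^\tr=IB(G')^{-1}B^\tr I^\tr=D$, whence $U\Lambda'=U-DCU=\Lambda U$.
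\end{proof}

\subsection{Root lattices}

Fix $\Delta$ with $r$ vertices and Cartan matrix $C$. Take $L=\Z^r$ with $(u,v)=u^\tr Cv$, so that $L^\#=C^{-1}\Z^r$. The set of roots is $R=\{\alpha\in L\mid(\alpha,\alpha)=2\}$, and $s_\alpha(v)=v-(\alpha,v)\alpha$. For a set or sequence $X$ of roots, $\Z X$ is the subgroup that it generates, and $W_X=\langle s_\alpha\mid\alpha\in X\rangle$. We use the following standard facts; see~\cite{Bo}, \cite[Lemma~5.12]{BGRW} and~\cite[Lemmas~2 and~3]{Ca}.
\begin{itemize}
\item[(F1)] $W$ is transitive on $R$ and irreducible on $\R^r$. We have $\Aut(L)=W\rtimes\Aut(\Delta)$, and $W$ is the kernel of the action of $\Aut(L)$ on $L^\#/L$.
\item[(F2)] $R\cap\Z X$ is a root system with Weyl group $W_X$.
\item[(F3)] Every base of the root system $R\cap\R X$ extends to a base of $R$.
\item[(F4)] Every element of $W_X$ is a product of reflections in linearly independent roots of $R\cap\Z X$.
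\end{itemize}
The next lemma is a standard part of Borel--de Siebenthal theory.

\begin{lemma}\label{Lchi}
Let $\chi:L\to\R/\Z$ be a homomorphism, and let $R_\chi$ be the set of roots in its kernel.
\begin{itemize}
\item[a)] If $w\in W$ and $\chi$ vanishes on $(1-w)L^\#$, then $w\in W_{R_\chi}$.
\item[b)] If $\chi\neq0$ and $R_\chi$ has rank $r$, then $|\chi(L)|$ is the coefficient $m_j$ of the highest root at some vertex $j$, and the diagram of $R_\chi$ is the extended diagram of $\Delta$ with $j$ removed.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\chi=(v,-)+\Z$ with $v\in\R^r$. In (a) we have $v-wv\in L$, so the affine Weyl group $L\rtimes W$ has an element with linear part $w$ that fixes $v$. The stabilizer of $v$ is generated by the affine reflections fixing $v$~\cite[V.3.3]{Bo}, and their linear parts are the $s_\alpha$ with $\alpha\in R_\chi$.

In (b), $v$ is a vertex of an alcove. Up to $L\rtimes W$ it is therefore $\varpi_j/m_j$ for a fundamental weight $\varpi_j$~\cite[VI.2.2]{Bo}. Then $\chi(L)$ has order $m_j$, and the walls of the fundamental alcove through $v$ give a base of $R_\chi$.
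\end{proof}

\subsection{Sequences of roots}

For a sequence of roots $\x=(\alpha_1,\ldots,\alpha_n)$ put
\[
I(\x)=[\alpha_1,\ldots,\alpha_n],\qquad q_\x(z)=\tfrac12\big(I(\x)z,I(\x)z\big),\qquad w(\x)=s_{\alpha_1}\cdots s_{\alpha_n}.
\]
We call $\x$ \textbf{generating} if $\Z\x=L$. Let $\Fac_n(w)$ be the set of generating sequences of length $n$ with $w(\x)=w$. Part (a) below is the classical formula for a product of reflections, cf.~\cite{Ho}.

\begin{proposition}\label{Preal}
\begin{itemize}
\item[a)] For any sequence of roots, $1-w(\x)=I(\x)\cG_{q_\x}^{-1}I(\x)^\tr C$.
\item[b)] $\Quad^c_\Delta$ consists of the forms $q_\x$ with $\x$ generating of length $r+c$. For such $\x$, the pair $(C,I(\x))$ is a reduction of $\cG_{q_\x}$ with $\Lambda=w(\x)$. Thus we may take $w_{q_\x}=w(\x)$.
\end{itemize}
\end{proposition}
\begin{proof}
Given $v$, put $v_{n+1}=v$ and $v_i=s_{\alpha_i}v_{i+1}=v_{i+1}-z_i\alpha_i$. Then $z_i=(\alpha_i,v)-\sum_{j>i}(\alpha_i,\alpha_j)z_j$, that is, $\cG_{q_\x}z=I(\x)^\tr Cv$. Since $v-w(\x)v=I(\x)z$, we get (a).

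If $q\in\Quad^c_\Delta$, the images of the canonical basis vectors under an isometry $\Z^n/\rad(q)\to L$ form a generating sequence $\x$ with $q=q_\x$. Conversely, for $\x$ generating, $q_\x$ is a non-negative unit form with $\Z^n/\rad(q_\x)\cong L$. It is connected because $L$ is orthogonally indecomposable. The last claims follow from (a) and~\eqref{EqD}.
\end{proof}

\begin{example}\label{Ex1}
In orthonormal coordinates, $\D_5$ has simple roots $\alpha_i=\bas_i-\bas_{i+1}$ for $i\leq4$ and $\alpha_5=\bas_4+\bas_5$. Its unit form is $f(y)=\sum y_i^2-y_1y_2-y_2y_3-y_3y_4-y_3y_5$. The sequences $(\alpha_1,\alpha_2,\alpha_3,\alpha_4,\alpha_4,\alpha_5,\alpha_5)$ and $(\alpha_1,\alpha_1,\alpha_2,\alpha_2,\alpha_3,\alpha_4,\alpha_5)$ give two forms in $\Quad^2_{\D_5}$:
\[
q(x)=f(x_1,x_2,x_3,x_4+x_5,x_6+x_7),\qquad q'(x)=f(x_1+x_2,x_3+x_4,x_5,x_6,x_7).
\]
Here $w_q=s_{\alpha_1}s_{\alpha_2}s_{\alpha_3}$ and $w_{q'}=s_{\alpha_3}s_{\alpha_4}s_{\alpha_5}$ are Coxeter elements of subdiagrams of type $\A_3$, so $\varphi_q=\varphi_{q'}=(\lambda-1)^3(\lambda^4-1)$. The element $w_{q'}$ fixes the root $\alpha_1$. The vectors fixed by $w_q$ have the shape $(a,a,a,a,b)$, and none is a root. By Lemma~\ref{Lbasic}(b), $q\not\approx q'$.
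\end{example}

\section{Radicals and linking forms}\label{S2}

In this section $G$ is an arbitrary $\Z$-invertible matrix. We show that $n$, $C$ and $D$ determine it up to congruence (Proposition~\ref{Prigid}).

\subsection{The restriction to the radical}

Put $E=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Every skew-symmetric $c\times c$ matrix $\Omega$ is congruent to a \textbf{skew normal form}
\begin{equation}\label{EqSkew}
d_1E\oplus\cdots\oplus d_gE\oplus\mathbf 0,\qquad 0<d_1\mid d_2\mid\cdots\mid d_g,
\end{equation}
see~\cite[Theorem~IV.1]{Ne}. This form is determined by $c$ and the group $\Cok\Omega=\Z^c/\Omega\Z^c$.

The torsion classes of $\Cok\Omega$ are the classes $[u]$ with $u\in\Z^c\cap\Omega\Q^c$. Their \textbf{linking form} is
\[
\mathrm{lk}([u],[v])=u^\tr z+\Z\in\Q/\Z,\qquad\text{where } z\in\Q^c,\ \Omega z=v.
\]
By skew-symmetry it does not depend on the choices of $u$, $v$ and $z$. An \textbf{isometry} $\Cok\Omega\to\Cok\Omega'$ is a group isomorphism that preserves the linking forms on the torsion subgroups. Every $\Z$-invertible $T$ induces an isometry $T_*:\Cok\Omega\to\Cok(T\Omega T^\tr)$, $[u]\mapsto[Tu]$.

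\begin{lemma}\label{Ltheta}
Let $(C,I)$ be a reduction of $G$, let $K$ be a kernel matrix of $I$, and put $\Omega=K^\tr GK$. Then $\Omega$ is skew-symmetric, and there is an isomorphism
\[
\theta:\Cok\Omega\to\Cok D,\qquad \theta[K^\tr Gx]=[Ix]\quad(x\in\Z^n).
\]
If $a=D\xi$ and $a'=D\xi'$ are integer vectors, with $\xi,\xi'\in\Q^r$, then $\mathrm{lk}(\theta^{-1}[a],\theta^{-1}[a'])=a^\tr\xi'+\Z$.
\end{lemma}
\begin{proof}
We have $GK=-G^\tr K$, $GJ=I^\tr$ and $IK=0$. Hence $\Omega^\tr=-\Omega$ and
\begin{equation}\label{EqOrth}
K^\tr GJ=0,\qquad J^\tr GK=0,\qquad J^\tr GJ=D^\tr.
\end{equation}
The maps $K$ and $I$ form a split exact sequence, and so do their transposes. Thus $K^\tr G:\Z^n\to\Z^c$ is surjective with kernel $\Img J$, while $I$ is surjective with kernel $\Img K$. These two maps identify $\Z^n/(\Img K+\Img J)$ with $\Cok\Omega$ and with $\Cok D$ respectively, which defines $\theta$.

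Choose $x,x'\in\Z^n$ with $Ix=a$ and $Ix'=a'$. Then $x=Kz+J\xi$ and $x'=Kz'+J\xi'$ for some $z,z'\in\Q^c$. By~\eqref{EqOrth}, $\theta^{-1}[a]=[\Omega z]$ and $\theta^{-1}[a']=[\Omega z']$, and
\[
a^\tr\xi'-(\Omega z)^\tr z'=\xi^\tr D^\tr\xi'+z^\tr\Omega z'=x^\tr Gx'\in\Z.\qedhere
\]
\end{proof}

For Weyl group elements without fixed vectors, a closely related alternating form on coinvariants was studied by Reeder~\cite{Re}.

\begin{example}\label{Ex2}
In $\D_4$ take $\x=(\bas_1-\bas_2,\bas_1+\bas_2,\bas_3-\bas_4,\bas_3+\bas_4,\bas_2-\bas_3,\bas_2-\bas_3)$, so that $w(\x)=-1$. In the basis $(0,0,0,0,1,-1)$, $(1,-1,1,1,2,0)$ of $\rad(q_\x)$ we find $\Omega=2E$, in agreement with $L/2L^\#\cong(\Z/2)^2$. So the purity proved in~\cite{JG3} for type $\A$ does not extend to all types. The same phenomenon is familiar for tubular algebras~\cite{Le}.
\end{example}

\subsection{Lifting isometries}

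For non-singular matrices, lifting results of the following kind are known from the theory of polarized abelian varieties, cf.~\cite{Br}. We give a constructive proof.

\begin{lemma}\label{Llift}
Let $\Omega,\Omega'$ be skew-symmetric $c\times c$ matrices, and let $f:\Cok\Omega\to\Cok\Omega'$ be an isometry. There is a $\Z$-invertible $T$ with $T\Omega T^\tr=\Omega'$ and $T_*=f$.
\end{lemma}
\begin{proof}
The claim is unchanged when $\Omega$ or $\Omega'$ is replaced by a congruent matrix. So we may assume that both are equal to~\eqref{EqSkew}.

\medskip\noindent\textbf{Case $c=2g$.} We use induction on $g$, the case $g=0$ being trivial. Put $d=d_g$ and $\Omega=\Omega_1\oplus dE$. The form $\omega(u,v)=d\,u^\tr\Omega^{-1}v$ is integral and alternating, and $\omega(\bas_c,\bas_{c-1})=1$. Choose representatives $u$ of $f[\bas_c]$ and $v$ of $f[\bas_{c-1}]$. They may be changed by vectors in $d\Z^c$, and $\omega(u,v)\equiv1\bmod d$.

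In particular, the integers $a_i=\omega(u,\bas_i)$ satisfy $\gcd(a_1,\ldots,a_c,d)=1$. Adding multiples of $d\bas_c$ and $d\bas_{c-1}$ to $u$ changes $a_{c-1}$ and $a_c$ by arbitrary multiples of $d$, and changes no other $a_i$. First make $a_{c-1}\neq0$. Then replace $a_c$ by $a_c+dt$, where $t$ is the product of the primes that divide $\gcd(a_1,\ldots,a_{c-1})$ but not $a_c$. Now $\gcd(a_1,\ldots,a_c)=1$, so $\omega(u,z)=1$ for some $z\in\Z^c$. Replacing $v$ by $v+(1-\omega(u,v))z$, we get $\omega(u,v)=1$.

Hence $\Z^c$ is the direct sum of $\Z v+\Z u$ and its $\omega$-orthogonal complement. Let $S$ have as columns a basis of this complement, followed by $v$ and $u$. Then $S^\tr\Omega^{-1}S$ is block diagonal with last block $(dE)^{-1}$, so $S^{-1}\Omega S^{-\tr}=\Omega_2\oplus dE$ for some $\Omega_2$. The isometry
\[
(S^{-1})_*f:\Cok\Omega_1\oplus\Cok(dE)\to\Cok\Omega_2\oplus\Cok(dE)
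\]
is the identity on the second summand. On both sides, the first summand is the orthogonal complement of the second. So the map restricts to an isometry $\Cok\Omega_1\to\Cok\Omega_2$, which lifts to some $T_1$ by induction. Take $T=S(T_1\oplus\Id_2)$.

\medskip\noindent\textbf{Case $c>2g$.} Write $\Omega=\Omega_0\oplus\mathbf0$ with $\Omega_0$ non-singular. On $\Cok\Omega=\Cok\Omega_0\oplus\Z^{c-2g}$ we have $f=\left(\begin{smallmatrix}f_1&f_2\\0&T_3\end{smallmatrix}\right)$, where $f_1$ is an isometry and $T_3$ is $\Z$-invertible. Lift $f_1$ to $T_1$ by the first case, lift $f_2$ to any $T_2:\Z^{c-2g}\to\Z^{2g}$, and take $T=\left(\begin{smallmatrix}T_1&T_2\\0&T_3\end{smallmatrix}\right)$.
\end{proof}

\subsection{Correcting along the radical}

\begin{proposition}\label{Prigid}
Let $G$ and $G'$ be $\Z$-invertible $n\times n$ matrices with reductions $(C,I)$ and $(C,I')$, and assume that $\Lambda=\Lambda'$. Then there is a $\Z$-invertible $B$ with $IB=I'$ and $B^\tr GB=G'$.
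\end{proposition}
\begin{proof}
Since $C$ is non-singular, $D=D'$. Choose a kernel matrix $K$ and a right inverse $\Sigma$ of $I$. Then $[\Sigma,K]$ is $\Z$-invertible, $I[\Sigma,K]=[\Id,0]$, and
\[
\Gamma:=[\Sigma,K]^\tr G[\Sigma,K]=\begin{pmatrix}A&-X^\tr\\X&\Omega\end{pmatrix},\qquad A+A^\tr=C,\quad X=K^\tr G\Sigma.
\]
Make the same choices for $G'$, marked with primes. We modify $K$ and $\Sigma$ until $\Gamma=\Gamma'$; then $B=[\Sigma,K][\Sigma',K']^{-1}$ is as required. Replacing $\Sigma$ by $\Sigma+KY$ has the effect
\begin{equation}\label{EqShear}
X\mapsto X+\Omega Y,\qquad A\mapsto A+Y^\tr X-X^\tr Y+Y^\tr\Omega Y.
\end{equation}

\noindent\textbf{Step 1: the block $\Omega$.} The formula for the linking form in Lemma~\ref{Ltheta} involves only $D$. Hence $(\theta')^{-1}\theta$ is an isometry. Lift it to $T$ by Lemma~\ref{Llift}, and replace $K$ by $KT^\tr$. This replaces $\Omega$ by $T\Omega T^\tr$ and $\theta$ by $\theta T_*^{-1}$. So now $\Omega=\Omega'$ and $\theta=\theta'$.

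\medskip\noindent\textbf{Step 2: the block $X$.} For $a\in\Z^r$ we have $\theta[Xa]=[I\Sigma a]=[a]$, and likewise $\theta[X'a]=[a]$. Thus $X'-X=\Omega Y$ for an integer matrix $Y$. By~\eqref{EqShear} we may assume $X=X'$.

\medskip\noindent\textbf{Step 3: the block $A$.} The matrix $Z=A'-A$ is skew-symmetric. Both $\Gamma^{-1}$ and $(\Gamma')^{-1}$ have upper left block $D$. Taking upper left blocks in
\[
\Gamma^{-1}(\Gamma'-\Gamma)(\Gamma')^{-1}=\Gamma^{-1}-(\Gamma')^{-1}
\]
gives $DZD=0$. By~\eqref{EqOrth}, $D+D^\tr=J^\tr(G+G^\tr)J=D^\tr CD$. So $D^\tr=(D^\tr C-\Id)D$, and therefore $D^\tr ZD=0$.

Let $K_0$ be a kernel matrix of $\Omega$, say with $k$ columns, and put $F=K_0^\tr X:\Z^r\to\Z^k$. The maps $[X,\Omega]$ and $K_0^\tr$ are surjective and $K_0^\tr\Omega=0$, so $F$ is surjective. From $\theta[XDa]=[Da]=0$ we get $XDa\in\Omega\Z^c$, so $FD=0$. Moreover $D$ has rank $r-k$, because $\Cok D\cong\Cok\Omega$. Hence $\Ker F\subseteq D\Q^r$, and the bilinear form $Z$ vanishes on $\Ker F\times\Ker F$.

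Let $P$ be a right inverse of $F$. Then $(\Id-PF)^\tr Z(\Id-PF)=0$. Write the skew-symmetric matrix $P^\tr ZP$ as $V-V^\tr$, with $V$ its upper triangular part, and put $N=VF-P^\tr Z$. We obtain
\[
N^\tr F-F^\tr N=ZPF+F^\tr P^\tr Z-F^\tr P^\tr ZPF=Z.
\]
For $Y=K_0N$ this says $Y^\tr X-X^\tr Y=Z$, and $\Omega Y=0$. So~\eqref{EqShear} turns $A$ into $A'$ and leaves $X$ unchanged.
\end{proof}

\section{Generating sequences and mutations}\label{S3}

We return to the root lattice $L$. In this section we decide when $\Fac_n(w)$ is non-empty, and show that it is then a single mutation class.

\subsection{The group $M(w)$}

For $w\in W$ and a prime $p$ put
\[
N_p(w)=(1-w)L^\#+pL,\qquad \mu_p(w)=\dim_{\Z/p}L/N_p(w),\qquad L(w)=L\cap(1-w)\R^r.
\]
Then $\mu(w)=\max_p\mu_p(w)$. We call $p$ \textbf{critical} for $w$ if $\mu_p(w)=\mu(w)$. Let $k=k(w)$ be the dimension of the fixed space of $w$.

\begin{lemma}\label{LM}
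Let $w\in W$.
\begin{itemize}
\item[a)] If $\Fac_{r+c}(w)\neq\emptyset$, then $w\in W^c$.
\item[b)] $M(w)\cong\Z^k\oplus H\oplus H$ for a finite group $H$, and $(-1)^{\mu_p(w)}=(-1)^r\det w$ for every $p$.
\item[c)] Put $h=|H|$. If $\y$ is a linearly independent sequence of roots with $w(\y)=w$, then $\y$ has length $r-k$, and both inclusions $(1-w)L^\#\subseteq\Z\y\subseteq L(w)$ have index $h$.
\item[d)] Either $h$ is a prime power (possibly $1$), or $h=6$ and $k=0$. In type $\A_r$ we have $h=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\x\in\Fac_{r+c}(w)$. By Proposition~\ref{Preal} we have $D=(1-w)C^{-1}$, so $M(w)=\Cok D\cong\Cok\Omega$ by Lemma~\ref{Ltheta}. By~\eqref{EqSkew}, $M(w)$ has the stated shape, $\mu_p(w)\leq c$, and $\mu_p(w)\equiv c\bmod2$. Also $\det w=(-1)^{r+c}$. This proves (a). It also proves (b), because some such $\x$ exists: write $w$ as a product of reflections and append each simple root twice in a row.

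For (c), put $I=I(\y)$, an injective $r\times l$ matrix. By Proposition~\ref{Preal}(a), $(1-w)L^\#=I\cG_{q_\y}^{-1}I^\tr\Z^r$. The index of $I^\tr\Z^r$ in $\Z^l$ and the index of $\Z\y$ in $L\cap\R\y$ both equal the product of the invariant factors of $I$. Hence $L\cap\R\y=L(w)$, $l=r-k$, and the two inclusions have the same index. Its square is the order $h^2$ of the torsion subgroup $L(w)/(1-w)L^\#$ of $M(w)$.

For (d), choose $\y$ as in (c), using (F4). By (F3), $L(w)$ is the root lattice of a full subdiagram of $\Delta$. At most one component of this subdiagram is not of type $\A$. Let $\chi:L(w)\to\R/\Z$ be a homomorphism vanishing on $\y$. The roots of $\y$ span every component over $\R$, so Lemma~\ref{Lchi}(b) applies to each of them. In type $\A$ all $m_j$ are $1$, so $\chi$ vanishes on the components of type $\A$. In particular $h=1$ if $\Delta=\A_r$.

If distinct primes $p,p'$ divide $h$, we can choose $\chi$ with image of order $pp'$. Then $pp'$ is a coefficient of the highest root of the remaining component. The only possibility is the coefficient $6$ of $\E_8$. So $L(w)=L$, $k=0$, and $R_\chi$ has type $\A_5+\A_2+\A_1$. The lattice $\Z R_\chi$ has determinant $36$, hence index $6$ in $L$. Its components have type $\A$, so the preceding argument shows that $\Z R_\chi/\Z\y$ has no non-zero character. Thus $h=6$.
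\end{proof}

\subsection{Multiplying by a reflection}

\begin{lemma}\label{Lstep}
Let $w\in W$, $\alpha\in R$, and let $p$ be a prime. If $\alpha\notin N_p(w)$, then $N_p(ws_\alpha)=N_p(w)+\Z\alpha$ and $\mu_p(ws_\alpha)=\mu_p(w)-1$. Otherwise $\mu_p(ws_\alpha)=\mu_p(w)+1$.
\end{lemma}
\begin{proof}
For $v\in L^\#$ we have $(1-ws_\alpha)v=(1-w)s_\alpha v+(\alpha,v)\alpha$. Hence $N_p(w)+\Z\alpha$ and $N_p(ws_\alpha)+\Z\alpha$ are the same group, in which each of $N_p(w)$ and $N_p(ws_\alpha)$ has index $1$ or $p$. By the parity in Lemma~\ref{LM}(b), the two indices are different.
\end{proof}

\begin{lemma}\label{Ldesc}
Let $w\in W$ with $\mu(w)>0$.
\begin{itemize}
\item[a)] If $k(w)>0$, some root lies outside $N_p(w)$ for all primes $p$.
\item[b)] A root $\alpha$ satisfies $\mu(ws_\alpha)=\mu(w)-1$ if and only if $\alpha\notin N_p(w)$ for all critical $p$. Such a root exists.
\end{itemize}
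\end{lemma}
\begin{proof}
By (F3), $L(w)$ is spanned by part of a base of $R$. If $k>0$, any other root of this base lies outside $L(w)+pL\supseteq N_p(w)$. This is (a).

A non-critical prime has $\mu_p(w)\leq\mu(w)-2$, so the equivalence in (b) follows from Lemma~\ref{Lstep}. For the existence we may assume $k=0$, by (a). Then the critical primes divide $h$, and there are at most two of them by Lemma~\ref{LM}(d). It suffices to show that $R$ is not covered by two proper subgroups $N,N'$ of $L$.

Suppose it is. Then $X=R\setminus N\subseteq N'$ and $X'=R\setminus N'\subseteq N$ are non-empty. If $\alpha\in X$ and $\alpha'\in X'$ were not orthogonal, one of $\alpha\pm\alpha'$ would be a root outside $N\cup N'$. So $X\perp X'$. The space $\R X$ is stable under $s_\gamma$ for $\gamma\in X$, and $s_\gamma$ permutes $X$ for $\gamma\in R\cap N$. By (F1), $\R X=\R^r$, which contradicts $X\perp X'$.
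\end{proof}

\begin{proposition}\label{Pexist}
$\Fac_{r+c}(w)$ is non-empty if and only if $w\in W^c$.
\end{proposition}
\begin{proof}
One direction is Lemma~\ref{LM}(a). A pair of equal roots can be appended to any sequence, so for the converse we may assume $c=\mu(w)$. If $c=0$, then $k=0$ and $h=1$, and (F4) and Lemma~\ref{LM}(c) give a generating sequence of length $r$. If $c>0$, take $\alpha$ as in Lemma~\ref{Ldesc}(b). By induction there is $\y\in\Fac_{r+c-1}(ws_\alpha)$, and $(\y,\alpha)\in\Fac_{r+c}(w)$.
\end{proof}

So the shortest generating sequences with product $w$ have length $r+\mu(w)$. Balnojan and Hertling~\cite[Theorem~6.2]{BH} express this length differently, through a minimum over the reduced factorizations of $w$, which can be evaluated from their tables.

\subsection{Mutation classes}

Write $\x\simeq\x'$ if the two sequences are related by sign changes of entries and by the \textbf{Hurwitz moves}
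\[
(\ldots,\alpha,\gamma,\ldots)\mapsto(\ldots,\gamma,s_\gamma\alpha,\ldots),\qquad
(\ldots,\alpha,\gamma,\ldots)\mapsto(\ldots,s_\alpha\gamma,\alpha,\ldots).
\]
The two moves are mutually inverse and preserve $\Z\x$ and $w(\x)$. In this subsection we use two published results.
\begin{itemize}
\item[(H1)] If $w$ is a product of $r$ reflections that generate $W$, then all factorizations of $w$ into $r$ reflections are related by Hurwitz moves (\cite[Theorem~1.1]{BGRW}, see also~\cite{Vo}).
\item[(H2)] Every set of roots that generates $L$ contains a basis of $L$~\cite[Theorem~4.1]{BH}.
\end{itemize}
The next lemma combines a well-known manipulation of repeated factors (cf.~\cite{LR}) with a variant of a lemma of Azad, Barry and Seitz~\cite{ABS}.

\begin{lemma}\label{Lpair}
Let $\y$ be a sequence of roots, and let $\delta,\delta'$ be roots with $\Z\y+\Z\delta=L$ and $\delta'\equiv\pm\delta\bmod\Z\y$. Then $(\y,\delta,\delta)\simeq(\y,\delta',\delta')$.
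\end{lemma}
\begin{proof}
Two moves of the first kind give $(\rho,\gamma,\gamma)\simeq(\gamma,\gamma,\rho)$, and two of the second kind give $(\rho,\gamma,\gamma)\simeq(s_\rho\gamma,s_\rho\gamma,\rho)$. Hence $(\y,\delta,\delta)\simeq(\y,u\delta,u\delta)$ for all $u\in W_\y$. We may assume $\delta'\equiv\delta$, and it suffices to prove $\delta'\in W_\y\delta$.

If $\Z\y=L$, use (F1) and (F2). Otherwise $\delta,\delta'\notin\Z\y$. Write $\delta'-\delta=\rho_1+\cdots+\rho_t$ with $\rho_i\in R\cap\Z\y$ and $t$ minimal, and suppose $t>0$. Minimality gives $(\rho_i,\rho_j)\geq0$, so $(\delta'-\delta,\rho_1)\geq2$. Both $(\delta,\rho_1)$ and $(\delta',\rho_1)$ lie in $\{0,\pm1\}$, so $(\delta,\rho_1)=-1$. Thus $\delta+\rho_1=s_{\rho_1}\delta\in W_\y\delta$ by (F2), and we conclude by induction on $t$.
\end{proof}

The idea of fixing the last factor and using induction on the length is taken from Douvropoulos and Lewis~\cite{DL}, whose theorem covers the elements with $h=1$. The groups $N_p(w)$ let us carry it out for every $w$.

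\begin{proposition}\label{Phur}
Any two sequences in $\Fac_n(w)$ are equivalent under $\simeq$.
\end{proposition}
\begin{proof}
Assume $\Fac_n(w)\neq\emptyset$, and use induction on $c=n-r$. The case $c=0$ is (H1), together with (F2). Let $c\geq1$ and
\[
\V=\{\alpha\in R\mid\mu(ws_\alpha)\leq c-1\}=\{\alpha\in R\mid\Fac_{n-1}(ws_\alpha)\neq\emptyset\}.
\]
For $\alpha\in\V$, the sequences $(\y,\alpha)$ with $\y\in\Fac_{n-1}(ws_\alpha)$ lie in a single class $\Orb(\alpha)$, by induction. Every class in $\Fac_n(w)$ is of this form. Indeed, by (H2) each sequence has an entry that is not needed to generate $L$, and moves of the first kind push that entry to the end without altering the others.

It remains to show that $\Orb(\alpha)$ does not depend on $\alpha\in\V$. We have two rules.
\begin{itemize}
\item[(R1)] If $\mu(ws_\alpha s_\gamma)\leq c-2$, then $\alpha,\gamma\in\V$ and $\Orb(\alpha)=\Orb(\gamma)$. Indeed, Proposition~\ref{Pexist} gives $\y\in\Fac_{n-2}(ws_\alpha s_\gamma)$, and $(\y,\gamma,\alpha)\simeq(\y,s_\gamma\alpha,\gamma)$.
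\item[(R2)] If $\y$ has length $n-2$ and product $w$, and $\delta,\delta'$ are as in Lemma~\ref{Lpair}, then $\delta,\delta'\in\V$ and $\Orb(\delta)=\Orb(\delta')$.
\end{itemize}
If $c>\mu(w)$, apply (R2) with $\y\in\Fac_{n-2}(w)$. So let $c=\mu(w)$. By Lemma~\ref{Ldesc}(b), $\V$ consists of the roots outside $N_p(w)$ for all critical $p$. Write $M=M(w)$.

\medskip\noindent\textbf{Case $h=1$, $c=1$.} Here $M\cong\Z$, every prime is critical, and $\V$ consists of the roots with image $\pm1$. Apply (R2) with $\y$ as in Lemma~\ref{LM}(c).

\medskip\noindent\textbf{Case $h=1$, $c\geq2$.} Here $M=L/L(w)\cong\Z^c$, and $\V$ consists of the roots with primitive image in $M$. If the images of $\alpha$ and $\gamma$ are two members of a basis of $M$, then $\Orb(\alpha)=\Orb(\gamma)$ by Lemma~\ref{Lstep} and (R1).

The hyperplanes $\alpha^\perp$ with $\alpha\in R\setminus L(w)$ cut the fixed space $L(w)^\perp$ into chambers. Each chamber is a face of a Weyl chamber. The corresponding base of $R$ consists of a basis of $L(w)$ and of roots $\delta_1,\ldots,\delta_c$ that define the walls of the given chamber. The images of the $\delta_i$ form a basis of $M$, so all $\Orb(\delta_i)$ agree. If $\alpha\in\V$ defines the same wall as $\delta_i$, then $\alpha$ and $\pm\delta_i$ have the same image in $M$, so $\Orb(\alpha)=\Orb(\delta_j)$ for $j\neq i$.

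Thus $\Orb$ takes a single value on the roots of $\V$ that define walls of a given chamber. Adjacent chambers share a wall, so all chambers give the same value. Finally, every $\alpha\in\V$ defines a wall of some chamber.

\medskip\noindent\textbf{Case $h>1$, $c=2$.} Here $k=0$ and $M\cong(\Z/h)^2$. Let $\chi:M\to\Z/h$ be any surjection, and view it also as a character of $L$. By Lemma~\ref{Lchi}(a) and (F4), $w=w(\y)$ for a linearly independent sequence $\y$ in $R_\chi$. By Lemma~\ref{LM}(c), $\y$ has length $r=n-2$ and $\Z\y$ has index $h$ in $L$. So $\Z\y$ is the kernel of $\chi$. By (R2), $\Orb(\delta)=\Orb(\delta')$ whenever $\chi(\delta),\chi(\delta')\in\{\pm1\}$.

Let $\delta,\delta'\in\V$. Suppose $h=6$. Each of the planes $M/2M$ and $M/3M$ has more than two lines, so we can choose $\chi$ to be non-zero on $\delta$ and $\delta'$ both modulo $2$ and modulo $3$. Then $\chi(\delta),\chi(\delta')\in\{\pm1\}$.

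Otherwise $h$ is a power of a prime $p$. If $\delta,\delta'$ are independent in $M/pM$, they form a basis of $M$ over $\Z/h$, and we take $\chi(\delta)=\chi(\delta')=1$. If they span the same line, compare each of them with a root outside that line.

\medskip\noindent\textbf{Case $h>1$, $c\geq3$.} By Lemma~\ref{LM}(d), $h$ is a power of a prime $p$, since $h=6$ would give $c=2$. This is the only critical prime, and $\mu_{p'}(w)=k\leq c-2$ for $p'\neq p$. Choose $\delta\in\V$, as in Lemma~\ref{Ldesc}(a) if $k>0$, and arbitrarily if $k=0$.

For any root $\gamma$ and any $p'\neq p$ we have $\mu_{p'}(ws_\delta s_\gamma)\leq c-2$. Indeed, by Lemma~\ref{Lstep} this number is at most $k$ if $k>0$. If $k=0$ it is at most $2$, and then $c$ is even, so $c\geq4$. Therefore Lemma~\ref{Lstep} and (R1) give
\[
\Orb(\gamma)=\Orb(\delta)\qquad\text{for every root }\gamma\notin N_p(w)+\Z\delta.
\]
Let finally $\alpha\in\V$ lie in $N_p(w)+\Z\delta$, so that $N_p(ws_\alpha)=N_p(w)+\Z\delta$. Lemma~\ref{Ldesc}(b), applied to $ws_\alpha$, gives a root $\gamma$ with $\mu(ws_\alpha s_\gamma)=c-2$. As $p$ is critical for $ws_\alpha$, this root lies outside $N_p(ws_\alpha)$. Hence $\Orb(\alpha)=\Orb(\gamma)=\Orb(\delta)$.
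\end{proof}

\section{Main proofs, concluding remarks and an algorithm}\label{S4}

We now assemble the results above.

\subsection{Main results}

\begin{proof}[Proof of Theorem~\ref{T4}]
Necessity is Lemma~\ref{Lbasic}(b). Conversely, take reductions $(C,I)$ of $G$ and $(C',I')$ of $G'$, and view $U$ as a matrix. Then $(C,UI')$ is a reduction of $G'$, and its matrix~\eqref{EqD} is $U\Lambda'U^{-1}=\Lambda$. Proposition~\ref{Prigid} gives $B$ with $IB=UI'$ and $B^\tr GB=G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Theorem~\ref{T4}, $q\approx q'$ if and only if $w_q$ and $w_{q'}$ are conjugate in $\Aut(L)$. By Propositions~\ref{Preal}(b) and~\ref{Pexist}, the elements that occur as $w_q$ are those of $W^c$. The remaining claims follow from Lemmas~\ref{Lbasic}(a) and~\ref{Ltheta}, since $\Cok D=M(w_q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The first Hurwitz move at positions $i,i+1$ of $\x$ turns $q_\x$ into its $i$-th mutation, and sign changes correspond likewise. These operations preserve $w(\x)$, so they preserve the strong class by Theorem~\ref{T1}. Conversely, strongly congruent forms lie in the same set $\Quad^c_\Delta$; write them as $q_\x$ and $q_{\x'}$. There is $U\in\Aut(L)$ with $w(U\x')=w(\x)$, and $q_{U\x'}=q_{\x'}$. By Proposition~\ref{Phur}, $\x\simeq U\x'$.
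\end{proof}

For Theorem~\ref{T2} we make type $\D_r$ explicit. In orthonormal coordinates, $L$ consists of the integer vectors with even coordinate sum, and $L^\#=\Z^r+\Z\varpi$ with $\varpi=(\frac12,\ldots,\frac12)$. An element $w\in W$ is a signed permutation. Its \textbf{signed cycle type} is the pair of partitions $(\pi;\nu)$ listing the lengths of its positive and of its negative cycles. The pairs that occur are those with $|\pi|+|\nu|=r$ for which the number of parts $\ell(\nu)$ is even. The type determines $w$ up to conjugation by signed permutations. These lie in $\Aut(L)$, and they exhaust it if $r\geq5$. We have
\begin{equation}\label{EqPoly}
p_w(\lambda)=\prod_i(\lambda^{\pi_i}-1)\prod_j(\lambda^{\nu_j}+1).
\end{equation}

\begin{corollary}\label{CD}
If $w$ has type $(\pi;\nu)$, then $M(w)\cong\Z^{\ell(\pi)}\oplus(\Z/2)^{\max(\ell(\nu)-2,0)}$. Hence, for $r\geq5$, the strong classes in $\Quad^c_{\D_r}$ correspond to the pairs $(\pi;\nu)$ with $|\pi|+|\nu|=r$ and $\ell(\nu)$ even for which $c-\ell(\pi)-\max(\ell(\nu)-2,0)$ is even and non-negative.
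\end{corollary}
\begin{proof}
After conjugation, the matrix of $w$ has one entry $-1$ in each negative cycle and no other negative entry. Summing the coordinates over each cycle identifies $\Z^r/(1-w)\Z^r$ with $\Z^{\ell(\pi)}\oplus(\Z/2)^{\ell(\nu)}$. The image of $L$ is the subgroup with even coordinate sum, and the image of $(1-w)\varpi$ is $(0,\ldots,0;1,\ldots,1)$. The group $M(w)$ is the quotient of this subgroup by this element, so it has the stated rank and torsion. Apply Theorem~\ref{T1}.
\end{proof}

For the exceptional types we use Bourbaki's numbering of the vertices and the following facts from Carter's tables~\cite[Tables~3 and~9--11]{Ca}.
\begin{itemize}
\item[(C1)] The $25$ conjugacy classes of $W(\E_6)$ have distinct characteristic polynomials.
\item[(C2)] The classes without eigenvalue $1$, of which there are $12$ in $W(\E_7)$ and $30$ in $W(\E_8)$, have distinct characteristic polynomials.
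\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Theorem~\ref{T1}, the answer is affirmative exactly when $p_w$ determines the $\Aut(L)$-class of $w$ within $W^c$. This holds for $\A_r$, where $p_w$ determines the cycle type, and for $\E_6$ by (C1).

\medskip\noindent\textbf{Case $\D_4$.} Among the eleven signed cycle types, \eqref{EqPoly} gives just two coincidences: $(4;\emptyset)$ with $(1;2,1)$, and $(2,2;\emptyset)$ with $(1,1;1,1)$. In terms of simple reflections, these pairs are represented by $s_1s_2s_3$, $s_4s_2s_3$ and by $s_1s_3$, $s_4s_3$. The diagram automorphism exchanging $1$ and $4$ conjugates the two members of each pair.

\medskip\noindent\textbf{Case $\D_r$ with $r\geq5$.} A product $\prod_j(\lambda^{\nu_j}+1)$ determines the partition $\nu$, by induction, since the largest order of one of its roots is $2\nu_1$. This settles $c=0$, where $\pi=\emptyset$.

Let $c=1$. Then $\ell(\nu)\in\{0,2\}$, and $\pi$ has a single part $2^em$ with $m$ odd. We have
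\[
p_w(\lambda)=(\lambda^m-1)\prod_{i=0}^{e-1}(\lambda^{2^im}+1)\prod_j(\lambda^{\nu_j}+1).
\]
So $p_w$ determines $m$, as the largest odd order of a root. It then determines the multiset $\nu\cup\{m,2m,\ldots,2^{e-1}m\}$, which has $e+\ell(\nu)$ members. Two different types with the same polynomial must therefore have different values of $\ell(\nu)$. The one with $\nu=\emptyset$ then has $e\geq2$, so $4$ divides $r$. Conversely, if $r=4t$, the types $(4t;\emptyset)$ and $(t;2t,t)$ lie in $W^1$ and have the same polynomial.

For even $c\geq2$, the types $(4,r-4;\emptyset)$ and $(1,r-4;2,1)$ have $\mu=2$ and the same polynomial. For odd $c\geq3$, the types $(2,2,r-4;\emptyset)$ and $(1,1,r-4;1,1)$ have $\mu=3$ and the same polynomial.

\medskip\noindent\textbf{Case $\E_7,\E_8$ with $c\leq1$.} For $c=0$ use (C2). Let $w\in W^1$, so that $k=1$ and $h=1$. By (F3), after conjugation $L(w)$ is the root lattice of $\Delta\setminus\{j\}$ for some vertex $j$. Moreover $w=w(\y)$ for a basis $\y$ of $L(w)$. By Proposition~\ref{Preal}(a), the matrix of $1-w$ on $L(w)$ in this basis is $\cG_{q_\y}^{-1}G_{q_\y}$. So the value of $p_w(\lambda)/(\lambda-1)$ at $1$ is the determinant of the lattice $L(w)$. For $j=1,2,\ldots$ these determinants are
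\[
\E_7:\ 4,7,12,24,15,8,3;\qquad\qquad\E_8:\ 4,8,14,30,20,12,6,2.
\]
Hence $p_w$ determines $j$.

By (F2), $w$ lies in the Weyl group of $\Delta\setminus\{j\}$, and it has no fixed vector on any component. On a component of type $\A$ it is therefore a full cycle, which is unique up to conjugacy. At most one component remains, and $p_w$ determines the characteristic polynomial on it. If that component has type $\E$, the class in its Weyl group is determined by (C1) or (C2). If it has type $\D$, the signed cycle type $(\emptyset;\nu)$ is determined. This type is a single class of the Weyl group, because each negative cycle is a centralizing element with an odd number of sign changes. So $p_w$ determines the class of $w$.

\medskip\noindent\textbf{Case $\E_7,\E_8$ with $c\geq2$.} For a set $S$ of vertices, let $w_S$ be the product of the corresponding simple reflections, in any order. By Lemma~\ref{LM}(c), $L(w_S)$ is the root lattice of $S$, and $\mu(w_S)=r-|S|$.

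In $\E_7$, the fundamental weight $\varpi_i$ lies outside $L$ exactly for $i\in\{2,5,7\}$. The vectors of $L^\#$ fixed by $w_S$ are generated by the $\varpi_i$ with $i\notin S$. So $w_S$ fixes a vector of $L^\#\setminus L$ if and only if $S\not\supseteq\{2,5,7\}$, and this property is invariant under $\Aut(L)$. It separates $\{2,4,5,6,7\}$ from $\{3,4,5,6,7\}$, both of type $\A_5$ with $\mu=2$. It also separates $\{2,5,6,7\}$ from $\{3,5,6,7\}$, both of type $\A_3+\A_1$ with $\mu=3$.

In $\E_8$, the sets $\{1,4,5,6,7,8\}$ and $\{2,3,4,5,7,8\}$ have types $\A_5+\A_1$ and $\D_4+\A_2$. Both elements have $\mu=2$ and polynomial $(\lambda-1)(\lambda+1)(\lambda^6-1)$, but their lattices $L(w_S)$ are not isometric. For odd $c$, compare $w_S$ for $S=\{1,3,4,\ldots,8\}$ with a Coxeter element $w$ of a subsystem $\A_7\subset\E_7\subset\E_8$. Both have polynomial $\lambda^8-1$, and $\mu(w_S)=1$. The lattice $\A_7$ has index $2$ in $L(w)=\E_7$, so $\mu(w)=3$ by Lemma~\ref{LM}. Thus the two elements are not conjugate, and both lie in $W^c$ for odd $c\geq3$.
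\end{proof}

\subsection{Some consequences}

The first consequence extends the classification to all unimodular bilinear forms whose quadratic form lies in $\Quad^c_\Delta$: each of them can be made triangular.

\begin{corollary}
Let $q\in\Quad^c_\Delta$, and let $G$ be any $\Z$-invertible matrix with $G+G^\tr=G_q$. Then $G$ is congruent over $\Z$ to $\cG_{q'}$ for some $q'\in\Quad^c_\Delta$.
\end{corollary}
\begin{proof}
If $q=q_\x$, then $(C,I(\x))$ is a reduction of $G$. The isometry $\Lambda$ of $L$ satisfies $(1-\Lambda)L^\#=\Img D\subseteq L$, so $\Lambda\in W$ by (F1). Lemma~\ref{Ltheta} and~\eqref{EqSkew} show that $\Lambda\in W^c$. Take $q'$ with $w_{q'}=\Lambda$, and apply Theorem~\ref{T4}.
\end{proof}

\begin{corollary}\label{CL}
In a finite simply laced Weyl group, two reflection factorizations of the same element are related by Hurwitz moves if and only if they generate the same subgroup $W'$ and have the same multiset of $W'$-conjugacy classes.
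\end{corollary}
\begin{proof}
The moves preserve both invariants. Conversely, $W'$ is a product of irreducible simply laced Weyl groups, and each has one class of reflections. Reflections in different factors commute, so moves can sort both factorizations by factor. In each factor the two subsequences are generating, and have the same length and product. Apply Proposition~\ref{Phur}.
\end{proof}

\subsection{Hints for an implementation}

The proofs in Section~\ref{S2} use only Smith and skew normal forms and the Euclidean algorithm. They give the following solution of Problem~2(ii).

\begin{algorithm} Strong congruence matrix.\par\smallskip
\textbf{Input:} forms $q,q'\in\Quad^c_\Delta$.

\textbf{Output:} a matrix $B$ with $\cG_{q'}=B^\tr\cG_qB$, or the answer $q\not\approx q'$.

\smallskip
\underline{Step 1.} Find a base of the finite root system in $\Z^n/\rad(q)$, and likewise for $q'$. This gives reductions $(C,I)$ and $(C,I')$. Compute $\Lambda$ and $\Lambda'$ by~\eqref{EqD}.

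\underline{Step 2.} Search the finite group $\Aut(L)$ for $U$ with $\Lambda U=U\Lambda'$. For $\A_r$, and for $\D_r$ with $r\geq5$, it suffices to match cycles. If there is no such $U$, answer $q\not\approx q'$. Otherwise replace $I'$ by $UI'$.

\underline{Step 3.} Compute kernel matrices $K,K'$ and right inverses $\Sigma,\Sigma'$ of $I,I'$. Apply the three corrections in the proof of Proposition~\ref{Prigid}, and return $B=[\Sigma,K][\Sigma',K']^{-1}$.
\end{algorithm}

\end{document}
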